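# Number of stationary nonlinear waves in a disordered sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the stationary solutions of the nonlinear Schrödinger equation in a disordered lattice sample illuminated by a coherent wave. For a sample fed through one channel, we prove that the logarithm of their number is of the order of the sample volume. This holds for typical samples, in any dimension, at any strength of disorder and at any nonzero incident intensity. For a sample with a fully open face, the same law holds after averaging over incident wavefronts, and every plane wave produces a number of solutions at least exponential in the area of the face.

## I. Introduction

This article concerns the number of stationary states which a coherent wave can set up in a disordered nonlinear medium. We take the sample to be a cube $\Omega=\{1,\dots,L\}^d$ of $V=L^d$ sites and describe the field by the equation

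$$
-\sum_{x'\sim x}\phi_{x'}+\left(u_x-\epsilon+\beta|\phi_x|^2\right)\phi_x=
\begin{cases} i\kappa(\phi_x-2a_x), & x\in{\cal C},\\ 0,& x\notin{\cal C}.\end{cases}\tag{1}
$$

Here the sum runs over nearest neighbors in $\Omega$, $\epsilon$ is the wave energy, and $\beta\neq0$. The wave enters through a set $\cal C$ of $M$ contacts on the face $x_1=1$, and $\kappa>0$ is the coupling to the outside. The incoming amplitudes $a_x$ are given, and the outgoing ones are $\phi_x-a_x$. For $\kappa=1$ the right-hand side describes a semi-infinite linear chain at its band center.

The potential is lattice white noise: the $u_x$ are independent centered Gaussian variables of variance $\sigma^2>0$.

Spivak and Zyuzin [1,2] argued that the continuum version of Eq.1 has exponentially many solutions. They reduced it to equations containing random functions. For a three-dimensional sample with an open boundary they estimated the number of solutions as $\ln N\sim\frac23\gamma^{3/2}\propto L^{9/4}$. Here $\gamma\propto|\beta| n_0(L/l)^{3/2}$, $n_0$ is the incident intensity, and $l$ is the mean free path. The related speckle instability was studied in [3,4], multistability in one dimension in [5,6], and the existence of solutions for a given incident wave in [7].

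Lacroix-A-Chez-Toine and Fyodorov [8] applied the Kac–Rice formula to the reduced equations. With the covariance of [2], they found numerically that the mean number of solutions is far from the above estimate, and they left the analytic problem open. When the derivatives of the random functions are uncorrelated, their formulas translate into $\ln\langle N\rangle\propto\gamma^6\propto L^9$. Typical numbers of equilibria of Gaussian fields were recently calculated by the replica method [9].

In these counts, random functions stand in for the wave equation. Below we work with Eq.1 itself and prove that in typical samples $\ln N$ is of order $L^d$. The law holds for each incident wave when there is one contact, and for the number of solutions averaged over wavefronts when a whole face is open.

## II. Multiplicity of nonlinear speckles

Let $N(a)$ be the number of connected components of the set of solutions of Eq.1. It equals the number of solutions whenever that number is finite, and is a lower bound for it in any case.

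Fix $d,\sigma,\epsilon,\kappa,\beta$ and $n_0>0$. We will show that there is $c>0$ such that Eqs.2–4 below hold with probability tending to one as $L\to\infty$.

For a single contact with $|a|^2=n_0$,

$$
e^{cV}\le N(a)\le 25^{V}.\tag{2}
$$

For $d\ge2$ and a fully open face, $M=L^{d-1}$, let ${\cal A}\subset\mathbb C^M$ be the set of incident waves with $|a_x|^2\le n_0$ at every contact. Then

$$
e^{cV}\le\frac1{|{\cal A}|}\int_{\cal A}N(a)\,da\le25^{V}.\tag{3}
$$

The average in Eq.3 is taken at a fixed realization of the potential. In the same geometry, all waves with $|a_x|^2=n_0$ at every contact, including all plane waves, satisfy

$$
N(a)\ge e^{cL^{d-1}}.\tag{4}
$$

The lower bounds in Eqs.2,3 remain true if we count only components containing a solution with

$$
\frac1V\sum_x\left(\beta|\phi_x|^2\right)^2\le8\pi\kappa|\beta|n_0\left(1+\frac{4M}V\right).\tag{5}
$$

Thus, at small $n_0$, the mean square of the nonlinear potential in these solutions is much smaller than $\sigma^2$. This is the weakly nonlinear regime considered in [2].

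The upper bounds follow from Milnor's theorem [10]: the common zeros of polynomials of degree at most $D$ in $\mathbb R^n$ have at most $D(2D-1)^{n-1}$ components. For Eq.1, $D=3$ and $n=2V$.

We turn to the lower bounds. The substitution $\phi_x\to(-1)^{x_1+\dots+x_d}\phi_x^*$ reverses the signs of $u$, $\epsilon$ and $\beta$, and preserves $|a_x|$. After rescaling the field we may therefore put $\beta=1$. We write $v_x=u_x-\epsilon$ and use the $\ell^1$ distance between sites.

We first show that a high potential screens the field, whatever happens elsewhere in the sample. Let $z$ be a site such that

$$
v_x\ge-4^{|x-z|+1}\quad\text{for all }x.\tag{6}
$$

Suppose that on a set $\Omega'\subset\Omega$ a field obeys

$$
(v_x+|\psi_x|^2)|\psi_x|\le\sum_{x'\in\Omega',\,x'\sim x}|\psi_{x'}|+C_0(1+|\psi_x|).\tag{7}
$$

At a maximum of $2^{-|x-z|}|\psi_x|$, the neighboring amplitudes are at most $2|\psi_x|$. Hence at that site either $|\psi_x|\le1$ or $|\psi_x|^2\le4^{|x-z|+1}+4d+2C_0$. It follows that $|\psi_x|\le(4+4d+2C_0)^{1/2}\,2^{|x-z|}$ throughout $\Omega'$. Substituting this back into Eq.7, we get

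$$
|\psi_x|\le C_1/U\qquad\text{if }x\in\Omega',\quad|x-z|\le2,\quad v_x\ge U>0,\tag{8}
$$

where $C_1$ depends only on $d$ and $C_0$.

Let $r>0$ be a number to be chosen below, and put

$$
\alpha=\min(1,\sqrt r/4),\qquad\delta=\alpha^3/320,\qquad U=2dC_1/\delta,
$$

with $C_0=16d+2\kappa\sqrt{n_0}+8(2+\sqrt\kappa)r+1$. Every solution of Eq.1 with $a\in\cal A$ obeys Eq.7. This remains true if the $v_x$ used in Eq.7 are shifted by at most one on the contacts.

We call a site $z$, at distance at least two from the faces, a *cage* if three conditions hold:

- Eq.6 is satisfied;
- $v_z=-A^2$ with $\alpha\le A\le2\alpha$;
- $v_x\ge U$ on all neighbors of $z$.

On the infinite lattice these conditions have a positive probability $\varrho$, since they concern independent variables and the product of their probabilities converges. By the ergodic theorem, the number $K$ of cages exceeds $\varrho V/2$ with probability tending to one.

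The equation at a cage is

$$
\nabla W(\psi_z)=s_z,\qquad W(\psi)=\tfrac14|\psi|^4-\tfrac12A^2|\psi|^2,\qquad s_z=\sum_{x\sim z}\psi_x.\tag{9}
$$

Eq.8 gives $|s_z|\le\delta$, whereas $|\nabla W|>\alpha^3/5$ in the annulus $A/4\le|\psi|\le3A/4$. Each cage is therefore either *off*, inside the annulus, or *on*, outside it. We call the set of cages which are on the *pattern* of a solution. Solutions with different patterns lie in different components.

Such a coding is familiar from the theory of weakly coupled oscillators [11]. The difficulty here is that a cage can stay on only if it receives as much flux as it radiates. This flux passes through a nonlinear medium in which we have no lower bound on the field and no bound on the response.

To formulate the result which overcomes this difficulty, consider fields $\psi_x\in\mathbb R^q$, with $q=1$ for real fields and $q=2$ for complex ones. Introduce

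$$
E(\psi)=\sum_x\left(\tfrac12v_x|\psi_x|^2+\tfrac14|\psi_x|^4\right)-\sum_{\langle xx'\rangle}\psi_x\cdot\psi_{x'}.\tag{10}
$$

Let $y_1,\dots,y_m$, with $m=qM$, be the real components of the field at the contacts, and let $p_k=\partial E/\partial y_k$. We call $\psi$ an *interior solution* if all other derivatives of $E$ vanish. An interior solution satisfies Eq.1 with $a=(y+ip/\kappa)/2$.

*Take any potential with $K$ cages, any $\lambda_k\in[0,1]$, and any $g_k\in[1,2]\cup\{\sqrt\kappa\}$. There are at least $2^{K/2}$ interior solutions with different patterns such that*

$$
I_k\equiv g_k^2y_k^2+g_k^{-2}(p_k+\lambda_ky_k)^2=r^2,\qquad k=1,\dots,m,\tag{11}
$$

$$
\sum_x|\psi_x|^4\le2\pi r^2(qV+4m).\tag{12}
$$

We prove this statement in Section III. Let us now obtain Eqs.2,3 from it.

For one contact, take $q=m=1$, $g_1=\sqrt\kappa$, $\lambda_1=0$ and $r^2=4\kappa n_0$. Then Eq.11 says that the incoming intensity is exactly $n_0$. Multiplying each solution by a constant phase makes its incoming amplitude equal to the prescribed $a$. This proves Eq.2, and Eq.12 gives Eq.5.

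For the open face, take $q=2$ and $r=\sqrt{n_0}/(1+4/\kappa)$, so that Eq.12 again implies Eq.5. Let $\bar u$ be the mean of $u_x$ over the face. Let $\tilde v$ be obtained from $v$ by subtracting $\bar u$ on that face. The variable $\bar u$ is Gaussian with variance $\sigma^2/M$ and is independent of $\tilde v$.

With probability tending to one, $|\bar u|\le1$ and the cages in the far half of the cube remain cages for $\tilde v$. So we may fix $\tilde v$ with $K\ge\varrho V/3$ cages and apply Eqs.11,12 to it. We denote the corresponding derivatives by $\tilde p=p-\bar uy$.

Let $\Gamma_S\subset\mathbb R^{2m}$ consist of the data $(y,\tilde p)$ of interior solutions which have pattern $S$ and satisfy Eq.12, $|y_k|\le r$ and $|\tilde p_k|\le3r$. This is a bounded semialgebraic set. The interior solutions can be divided into finitely many smooth pieces on which the map to $(y,\tilde p)$ has constant rank [12]. On each piece $\tilde p\cdot dy=dE$, and so $\sum_k d\tilde p_k\wedge dy_k=0$. Consequently, the set of all boundary data has dimension at most $m$, and its $m$-dimensional tangent planes are Lagrangian.

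We estimate the $m$-dimensional Hausdorff volumes of the $\Gamma_S$ by choosing the pairs $(g_k,\lambda_k)$ independently and uniformly in $[1,2]\times[0,1]$. Differentiation of Eq.11 gives

$$
(g_k\partial_{g_k}I_k)^2+(2g_k^2\partial_{\lambda_k}I_k)^2=4I_k^2.
$$

Thus the gradient of $I_k$ in these two parameters is bounded away from zero near $I_k=r^2$. For fixed bounded data, the probability that $|I_k-r^2|\le\rho$ is therefore at most $C\rho$. It follows that the torus defined by Eq.11 meets a given set of small diameter $\rho$ with probability at most $(C\rho)^m$.

By the definition of Hausdorff measure, $\Gamma_S$ has arbitrarily fine covers for which $\sum_j\rho_j^m$ exceeds $m^{m/2}\,{\rm Vol}\,\Gamma_S$ by as little as we please. Every torus meets at least $2^{K/2}$ of the sets $\Gamma_S$. Hence

$$
\sum_S{\rm Vol}\,\Gamma_S\ge2^{K/2}(C\sqrt m)^{-m}.\tag{13}
$$

It remains to project these sets onto the incoming amplitudes. The projection is $2a=y+J(\tilde p+\bar uy)/\kappa$, where $J$ is the real orthogonal matrix representing multiplication by $i$. Its image lies in $\cal A$ by the choice of $r$.

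Write an orthonormal basis of a tangent plane as $m\times m$ blocks $Y,P$. Then $Y^TY+P^TP=1$ and $Y^TP=P^TY$. The Jacobian of the projection is $(2\kappa)^{-m}|\Delta(\bar u)|$, where

$$
\Delta(t)=\det(P+tY-\kappa JY).\tag{14}
$$

Put $\tau=1+2\kappa$. For any complex vector $w$,

$$
\|(P+i\tau Y)w\|^2=\|Pw\|^2+\tau^2\|Yw\|^2.
$$

This quantity is at least $\|w\|^2$ and at least $4\|\kappa JYw\|^2$. Therefore all singular values of the matrix in Eq.14 are at least $1/2$ at $t=i\tau$, and $|\Delta(i\tau)|\ge2^{-m}$.

The polynomial $\Delta$ has at most $m$ roots $t_j$. If $|\bar u|\le1$ and $|\bar u-t_j|\ge V^{-2}$, then $|\bar u-t_j|/|i\tau-t_j|\ge V^{-2}/(\tau+2)$. The probability that $\bar u$ is within $V^{-2}$ of some root is at most $2/(\sigma\sqrt V)$. By Fubini's theorem and Markov's inequality, with probability tending to one we have

$$
|\Delta(\bar u)|\ge[2(\tau+2)V^2]^{-m}
$$

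on at least half of the total volume in Eq.13.

For almost every $a$, only finitely many boundary data project onto $a$. Both the data and the pattern are then constant on each component of the solution set. The area formula and Eq.13 now give

$$
\int_{\cal A}N(a)\,da\ge2^{K/2}\,e^{-O(M\ln L)}.
$$

Since $|{\cal A}|=(\pi n_0)^M$ and $M\ln L\ll V$, this proves Eq.3.

To conclude this section we derive Eq.4, using resonators which the incident wave drives directly. Consider a contact $x$ and its inward neighbor $z$, with fields $X$ and $Z$. They obey

$$
(v_x-i\kappa+|X|^2)X=Z+f+s,\qquad(v_z+|Z|^2)Z=X+s',\tag{15}
$$

where $f=-2i\kappa a_x$, and $s,s'$ are sums over the other neighbors.

First put $s=s'=0$ and $v_z=-1$, and let $v_x$ be large. The first equation gives $X=(Z+f)/v_x+O(v_x^{-2})$, smoothly in $Z$ and $1/v_x$. The second then has a nondegenerate solution near $Z=0$. For $Z=\rho e^{i\varphi}$ it can also be written as

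$$
\rho(\rho^2-1)=O(1/v_x),\qquad{\rm Im}(e^{-i\varphi}f)=O(1/v_x).
$$

These equations have a nondegenerate solution near $\rho=1$, $\varphi=\arg f$.

Fix a sufficiently large $v_x$. By the implicit function theorem, both solutions persist for $(v_x,v_z)$ in a small rectangle. They are continuous functions of $s,s'$ for $|s|,|s'|\le\delta'$, with $|X|,|Z|\le2$. The rectangle and $\delta'$ do not depend on the phase of $a_x$.

Call the pair good if its potentials lie in this rectangle, Eq.6 holds, and all its other neighbors have potential at least $U'$. We choose $U'$ larger than $2dC_1/\delta'$ and larger than the allowed values of $v_x$. Good pairs are disjoint and nonadjacent. By the ergodic theorem they occupy a positive fraction of the face.

Choose either branch for each good pair. Extend it continuously to all $s,s'$ with the same bound, and substitute it into the equations on the remaining sites. These equations take the form $R(\phi)=0$, with $R$ continuous and ${\rm Re}\sum\phi_x^*R_x>0$ on large spheres. By Brouwer's theorem they have a solution. Eq.8 gives $|s|,|s'|\le\delta'$, so the extensions are not used and we have solved Eq.1.

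Finally, for large $v_x$, Eqs.8,15 exclude $|Z|=1/2$ in every solution of Eq.1. Different choices of branches thus lie in different components, which proves Eq.4.

## III. Derivation of Eqs.11,12

We replace the boundary conditions Eq.11 by long auxiliary chains, and find solutions as minimax points of an even function. Throughout this section the sample is fixed. The estimates $O(\cdot)$ and $o(\cdot)$ refer to the length $T$ of the chains, an even number tending to infinity.

Attach to each $y_k$ a real chain $\xi_k=(\xi_{k,1},\dots,\xi_{k,T})$ with the energy

$$
B(\xi)=-\sum_{t=1}^{T-1}\xi_t\xi_{t+1}+\frac{Tr^2}8\mu^2,\qquad\mu=1-\frac{2|\xi|^2}{Tr^2}.\tag{16}
$$

The energy of the whole system is the polynomial

$$
F=E(\psi)+\sum_k\left[\tfrac12\lambda_ky_k^2-g_ky_k\xi_{k,1}+B(\xi_k)\right].\tag{17}
$$

Its critical points are interior solutions with $p_k+\lambda_ky_k=g_k\xi_{k,1}$. If we set $\xi_{k,0}=g_ky_k$, then $I_k=\xi_{k,0}^2+\xi_{k,1}^2$.

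We will need several modifications of $F$. Let $\Theta_R$ be a smooth odd radial cutoff which is the identity on the ball of radius $R$. We require $|\Theta_R|\le2R$, a derivative of norm at most one, and constant modulus outside the ball of radius $2R$. Consider functions of the form

$$
{\cal F}={\cal G}(\psi)+\sum_k\left[B(\xi_k)-g_ky_k\Theta_{2r}(\xi_{k,1})\right]+Q(\xi_{1,T}).\tag{18}
$$

Here $\psi$ is defined on some set of sites containing the contacts, and $\cal G$ and $Q$ are smooth and even. The gradient of ${\cal G}-\frac14\sum|\psi_x|^4$ grows at most linearly, and $Q$ has compact support. All bounds on $\cal G$ and $Q$ are uniform in $T$ and in the parameters used below. The function $\cal F$ tends to infinity at infinity, and $\psi=O(1)$ at its critical points.

Define the Lusternik–Schnirelmann level

$$
\Lambda({\cal F})=\inf_\Phi\ \max\,{\cal F}\circ\Phi,\tag{19}
$$

where $\Phi$ runs over odd continuous maps of the sphere $S^{mT/2}$ into the space of variables. It has three standard properties.

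(i) If an odd continuous map $\Pi$ satisfies ${\cal F}'\circ\Pi\le{\cal F}+\omega$, then $\Lambda({\cal F}')\le\Lambda({\cal F})+\omega$. In particular, $\Lambda$ is 1-Lipschitz in the supremum norm.

(ii) $\Lambda$ is at least the minimum of $\cal F$ on any subspace of codimension at most $mT/2$. This is the Borsuk–Ulam theorem.

(iii) If $\Lambda<{\cal F}(0)$, there is a critical point at level $\Lambda$ with Morse index at most $mT/2$. We call it a *minimax point*.

For (iii), see [13]; in finite dimensions the argument is short. Away from the origin, approximate $\cal F$ in $C^2$ by even Morse functions. Suppose that all critical points at the minimax level had a larger index. Crossing that level would attach only pairs of cells of dimension greater than $mT/2$. An odd map of the sphere can be deformed off such cells, contradicting Eq.19. The bound on the index survives the passage to the limit.

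Let us show that the minimax points exist and have the required amplitude in every chain:

$$
\xi_{k,t}^2+\xi_{k,t+1}^2=r^2+o(1),\qquad0\le t\le T.\tag{20}
$$

Here $\xi_{1,T+1}=-Q'(\xi_{1,T})$, and $\xi_{k,T+1}=0$ for $k>1$.

The hopping matrix of a chain has eigenvalues $e_j=-2\cos[\pi j/(T+1)]$, of which $T/2$ are negative. On the subspace orthogonal to all the negative modes, $B\ge0$. So (ii) gives $\Lambda\ge-O(1)$.

For an upper bound, take the sphere $\psi=0$, $\sum|\xi_k|^2=Tr^2/2$ in the span of the lowest $mT/2+1$ modes of the chains. On it, the hopping energy is bounded above by $O(1)$. Also $\sum(1-\mu_k)=1$ with nonnegative terms, so $\sum\mu_k^2\le m-1$. Hence $\Lambda\le(m-1)Tr^2/8+O(1)$. This is less than ${\cal F}(0)=mTr^2/8+O(1)$, and (iii) applies.

At a minimax point write $\vartheta_k=\arcsin\max(\mu_k/2,-1)$. At least $(T+1)(\frac12+\vartheta_k/\pi)-1$ of the $e_j$ are smaller than $\mu_k$. Consider variations of $\xi_k$ which vanish at both ends and are orthogonal to $\xi_k$. On these variations, the Hessian is the hopping matrix minus $\mu_k$. The three constraints lower its index by at most three. The bound on the Morse index therefore gives

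$$
\sum_k\vartheta_k\le4\pi m/T.\tag{21}
$$

On the other hand, Eq.16 implies the identity

$$
B-\tfrac12\xi\cdot\nabla B=\frac{Tr^2}4\left(\mu-\frac{\mu^2}2\right)\equiv\frac{Tr^2}2\left[\vartheta-D(\mu)\right].\tag{22}
$$

For $-2\le\mu\le1$ we have $D=\vartheta-\sin\vartheta+\sin^2\vartheta$. This is positive except at $\mu=0$, since

$$
|\vartheta-\sin\vartheta|\le|\vartheta|^3/6<4\vartheta^2/\pi^2\le\sin^2\vartheta\qquad\text{for }0<|\vartheta|\le\pi/2.
$$

For $\mu<-2$ we have $D=\mu^2/4-\mu/2-\pi/2$, which is positive and grows without bound.

Applying Eq.22 at the minimax point, we get

$$
\Lambda=\frac{Tr^2}2\sum_k[\vartheta_k-D(\mu_k)]+O(1).
$$

Together with Eq.21 and $\Lambda\ge-O(1)$, this shows that $\sum_kD(\mu_k)=O(1/T)$. Thus every $\mu_k$ tends to zero.

For $2\le t\le T$ the chain equations are $\xi_{t-1}+\xi_{t+1}=-\mu\xi_t$. They conserve $\xi_t^2+\xi_{t+1}^2+\mu\xi_t\xi_{t+1}$. Since $\mu\to0$ and $|\xi|^2=Tr^2(1-\mu)/2$, the conserved quantity tends to $r^2$. In particular $|\xi_1|<2r$, so the cutoff in Eq.18 is inactive and the recursion also holds at $t=1$. This proves Eq.20.

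We next calculate the effect of an isolated cage on $\Lambda$. Let $\chi$ be a smooth nonincreasing function, equal to one on $[0,1/4]$ and to zero on $[3/4,\infty)$, with $|\chi'|\le3$. Raise the top of the cage's potential by setting

$$
W_b(X)=W(X)+b\chi(|X|/A),\qquad0\le b\le\alpha^4.
$$

The minimum of $W_b$ is $-h$, with $h=A^4/4$. Let $\cal F$ have the form of Eq.18 with $Q=0$, and let $X\in\mathbb R^q$ be a new variable. We claim that for large $T$

$$
\Lambda({\cal F}+W_b(X))=\Lambda({\cal F})-h,\tag{23}
$$

independently of $b$. The inequality $\ge$ follows from (i), applied to the projection which forgets $X$.

For the opposite inequality, we tie $X$ to the far end of the first chain. Take a smooth odd function $\eta$ with $|\eta|\le1$, $|\eta'|\le4/r$, and $\eta(\xi)=1$ for $\xi\ge r/2$. Put $X=A\eta(\xi_{1,T})\,{\bf e}$, where $\bf e$ is a fixed unit vector. By (i), the left-hand side of Eq.23 is at most $\Lambda({\cal F}+Q)-h$, where

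$$
Q(\xi)=h+W_b(A\eta(\xi){\bf e}).
$$

This function vanishes for $|\xi|\ge r/2$, and

$$
|Q'|\le4(A^4+3b)/r\le76\alpha^4/r<r/2.
$$

Consider ${\cal F}+\omega Q$ for $0\le\omega\le1$. At its minimax points, Eq.20 with $t=T$ gives $\xi_{1,T}^2+\omega^2Q'^2=r^2+o(1)$. Hence $|\xi_{1,T}|>r/2$, and $Q$ vanishes near these points.

It follows that $\Lambda({\cal F}+\omega Q)$ is always a critical value of $\cal F$. It is continuous in $\omega$, while the critical values have measure zero by Sard's theorem. So it is constant, and Eq.23 follows. This way of showing that a minimax level cannot move is borrowed from symplectic topology [14].

Now choose any subset $S$ of the cages. We will force the cages outside $S$ to be off, and show that most of those in $S$ can be on.

For $z\notin S$ and $|s|\le2\delta$, the equation $\nabla W_z(X)=s$ has a unique solution $X_z(s)$ with $|X_z|<A_z/4$. It is smooth and odd in $s$. The function $w_z(s)=W_z(X_z)-X_z\cdot s$ is even, with $\nabla w_z=-X_z$ and $w_z(0)=0$.

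Let $E_0$ be the part of $E$ which involves no cage site. Define ${\cal F}_b$ by Eq.18 with $Q=0$ and

$$
{\cal G}=E_0+\tfrac12\sum_k\lambda_ky_k^2+\sum_{z\notin S}w_z(\Theta_\delta(s_z))+\sum_{z\in S}\left[W_{z,b}(\psi_z)-\Theta_{4\alpha}(\psi_z)\cdot\Theta_\delta(s_z)\right].\tag{24}
$$

We check that none of the modifications changes the equations at a minimax point.

- Each cage exerts a force of at most $8\alpha$ on a neighbor, and each chain exerts a force of at most $4g_kr$. So Eq.7 holds on the sites which are not cages, and Eq.8 gives $|s_z|\le\delta$.
- For $z\in S$ we have $|\nabla W_{z,b}|\le2\delta$. This excludes $|\psi_z|\ge4\alpha$.
- The same bound excludes the annulus $A_z/4\le|\psi_z|\le3A_z/4$. There the force from $\chi$ has the same direction as the force from $W_z$.

Thus all cutoffs are inactive and $\chi$ is locally constant. Restoring $\psi_z=X_z(s_z)$ for $z\notin S$, we obtain a critical point of the polynomial $F$. At this point

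$$
\Lambda({\cal F}_b)=F+b\nu,\tag{25}
$$

where $\nu$ is the number of cages in $S$ which are off.

Each coupling term in the last sum of Eq.24 is bounded by $16\alpha\delta$. If these terms are deleted, repeated use of Eq.23 shows that the level is independent of $b$. By (i),

$$
\Lambda({\cal F}_{\alpha^4})-\Lambda({\cal F}_0)\le32\alpha\delta K=\alpha^4K/10.\tag{26}
$$

A polynomial has finitely many critical values [12]. According to Eq.25, the graph of the continuous function $b\mapsto\Lambda({\cal F}_b)$ lies on finitely many straight lines. So the function is piecewise linear, and by Eq.26 one of its pieces has slope at most $K/10$.

Choose $b$ inside this piece, away from the intersections of the lines. Every minimax point for this $b$ has $\nu\le K/10$. This selection by the slope of a minimax level is a discrete form of Struwe's monotonicity argument [15].

Let us estimate the field at the selected point. Apply (ii) to the following subspace: $\psi=0$, the first chain is orthogonal to its lowest $T/2-qV$ modes, and the other chains are orthogonal to their lowest $T/2$ modes. The remaining eigenvalues of the first chain are at least $-2\pi qV/T$. Therefore

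$$
B(\xi_1)\ge-\tfrac\pi2qVr^2(1-\mu_1)+\tfrac18Tr^2\mu_1^2\ge-\tfrac\pi2qVr^2-o(1).
$$

The other chains have $B\ge0$, and ${\cal G}(0)=b|S|\ge b\nu$. Eq.25 then gives $F\ge-\frac\pi2qVr^2-o(1)$.

At a critical point, $F$ equals $F-\frac12(\psi,\xi)\cdot\nabla F$. Using Eqs.21,22, we find

$$
\tfrac14\sum_x|\psi_x|^4=\frac{Tr^2}2\sum_k[\vartheta_k-D(\mu_k)]-F\le2\pi mr^2+\tfrac\pi2qVr^2+o(1).\tag{27}
$$

We now let $T\to\infty$ along a subsequence on which $\psi$ converges and its pattern is constant. The limit is an interior solution. Eq.20 at $t=0$ gives Eq.11, and Eq.27 gives Eq.12. The pattern is obtained from $S$ by removing at most $K/10$ cages.

There are $2^K$ choices of $S$. A given pattern arises from at most $\sum_{j\le K/10}\binom Kj\le2^{K/2}$ of them. We have therefore obtained at least $2^{K/2}$ different patterns, as claimed.

## IV. Discussion

Eqs.2,3 determine the order of growth of the number of solutions. For an open face in three dimensions, Eq.3 shows that a typical large sample has a set of incident waves of positive measure with $\ln N\ge cL^3$. This exceeds the estimate $L^{9/4}$ of [2]. The upper bound shows that the growth $L^9$ of the Gaussian model cannot continue to arbitrarily large $L$ on a lattice.

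The proof makes no assumption about diffusion or localization, and it does not require the solutions to be nondegenerate. The medium between the cages enters Section III only through the symmetry $\psi\to-\psi$, the growth of the energy at infinity, and the screening bound Eq.8.

The price of this generality is a small constant. At weak intensity $U\sim r^{-3/2}$, and the construction gives only $c\ge\exp[-C(|\beta|n_0)^{-3/2}]$ with the other parameters fixed. The lower bounds thus become effective only in very large samples. They do not exclude the estimates of [2] or [8] at intermediate sizes, and they do not locate the onset of multistability.

We have not proved the volume law for one prescribed plane wave incident on a fully open face. In that case our result is $cL^{d-1}\le\ln N\le L^d\ln25$. The reason is that Eq.11 fixes the incoming intensities but not their phases. With one contact the phase can be removed by symmetry, while with many contacts we have to average over wavefronts.

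The value of the growth rate, the continuum limit, and the number of solutions which are stable in time also remain open.
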